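\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title{Unique state extensions and subdiagonal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman and Rossi characterized weak* Dirichlet algebras by the uniqueness of an absolutely continuous representing measure. Blecher and Labuschagne asked whether this remains true for operator algebras: if a tracial subalgebra $A$ of a finite von Neumann algebra has the unique normal state extension property, must $A+A^*$ be weak*-dense? We prove that it must. More generally, for every tracial subalgebra $A$, the weak* closure of $A+A^*$ is exactly the set on which all the normal state extensions of the trace on $A$ agree.

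We also establish the Hoffman--Rossi criterion in arbitrary von Neumann algebras, assuming neither a trace nor invariance under a modular group.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Subdiagonal algebras are noncommutative counterparts of $H^\infty$. Such an algebra is a weak*-closed subalgebra $A$ of a von Neumann algebra $M$ subject to two conditions: a faithful normal conditional expectation $\Phi$ of $M$ onto $A\cap A^*$ is multiplicative on $A$, and $A+A^*$ is weak*-dense in $M$. The terminology is set out in \S\ref{S:background}.

These algebras go back to Arveson \cite{Ar67}, who sought a common framework for matrix-valued analytic functions and triangular operator algebras. When $M$ is commutative and $\Phi$ is scalar-valued, they are the weak* Dirichlet algebras of Srinivasan and Wang \cite{SW66}. They now support an extensive theory of Hardy spaces, described in the survey of Blecher and Labuschagne \cite{BL07b} and, for general von Neumann algebras, by Labuschagne and Xu \cite{LX25}.

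In the commutative theory there is an economical test for the density condition. Let $m$ be a probability measure that is multiplicative on a weak*-closed unital subalgebra $A$ of $L^\infty(m)$. Following work of Lumer \cite{Lu64}, Hoffman and Rossi \cite{HR65} proved that $A+\overline{A}$ is weak*-dense if and only if no other probability measure absolutely continuous with respect to $m$ agrees with $m$ on $A$. The operator version of the latter condition is called the \emph{unique normal state extension property}.

Working with a finite trace, Blecher and Labuschagne extended the classical characterizations of weak* Dirichlet algebras to operator algebras, except that for this one they needed an additional hypothesis, namely that $A+A^*$ is already dense in $L^2$. Whether the hypothesis can be removed was left open in \cite{BL06}. The question was reformulated in several ways in \cite{BL07a} and singled out again after \cite[Theorem~1.2]{BL07b}. The closest later result known to us is that of Labuschagne \cite{La17}, in which the trace is replaced by a state whose modular group preserves $A$, and $L^2$-density is still assumed. One obstacle is that the classical arguments rely on the identity $|e^a|=e^{\Re a}$, which is false for operators.

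Our replacement for the exponential is taken from the work of El-Fallah, Fricain, Kellay, Mashreghi and Ransford on de Branges--Rovnyak spaces \cite[\S\S4--5]{EFKMR16}. To approximate a function $f$, they first pass to $T_{\overline h}f$, where $h$ lies in the unit ball of $H^\infty$ and $h(0)$ is near $1$. These two conditions alone keep $T_{\overline h}f$ near $f$, and they leave enough freedom in the choice of $|h|$ to make the new function easy to approximate. We refer to such an $h$ informally as a \emph{cut-off}. In \cite{EFKMR16} the cut-offs are supplied by outer functions. Here the existence of outer elements is part of what has to be proved, and in \S\ref{S:cutoff} we obtain cut-offs by duality instead.

In \S\ref{S:trace} we use them to answer the question of Blecher and Labuschagne in the affirmative. The argument treats one element at a time, and so yields more. With no uniqueness assumption at all, it shows that an element of $M$ lies in the weak* closure of $A+A^*$ precisely when all the normal states that agree with the trace on $A$ take the same value at that element.

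An invariant trace need not exist, even for a subdiagonal algebra in a finite factor, as Ji has recently shown \cite{Ji26}. In \S\ref{S:general} we prove that the unique normal state extension property characterizes subdiagonal algebras in every von Neumann algebra. We deduce noncommutative versions of Lumer's criterion and of the logmodularity criterion.

\section{Background on subdiagonal algebras}\label{S:background}

The following notation is fixed throughout. We denote by $M$ a von Neumann algebra, by $D$ a von Neumann subalgebra with the same unit, and by $\Phi:M\to D$ a faithful normal conditional expectation. We suppose that $A$ is a weak*-closed subalgebra of $M$ containing $D$, and that
\[
\Phi(ab)=\Phi(a)\Phi(b)\qquad(a,b\in A).
\]
Then $A_0:=A\cap\ker\Phi$ is a weak*-closed ideal of $A$, and $A=D+A_0$. Also $A\cap A^*=D$, because $\Phi(x^*x)=0$ for $x\in A_0\cap A^*$. We write $\Re x:=(x+x^*)/2$ and $|x|^2:=x^*x$, and we identify scalars with multiples of the unit. The closed linear span of a subset $S$ of a Hilbert space is denoted by $[S]$. Our reference for von Neumann algebras is \cite{KR86}.

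\begin{definition}
The algebra $A$ is \emph{subdiagonal} if $A+A^*$ is weak*-dense in $M$. It is a \emph{tracial subalgebra} if $M$ has a faithful normal tracial state $\tau$ with $\tau\circ\Phi=\tau$.
\end{definition}

Algebras having both properties are the `finite maximal subdiagonal algebras' of \cite{BL06,BL07b}.

\begin{definition}
Let $\cR$ be the cone of positive normal functionals on $M$ that vanish on $A_0$, and let
\[
\cU:=\{x\in M:\psi(x)=\psi(\Phi(x))\text{ for all }\psi\in\cR\}.
\]
We say that $A$ has the \emph{unique normal state extension property} if $\cU=M$.
\end{definition}

Positive functionals are hermitian, so $\cR$ and $\cU$ are unchanged when $A$ is replaced by $A^*$. The set $\cU$ is a weak*-closed self-adjoint subspace containing $A$, whence
\begin{equation}\label{E:easy}
\overline{A+A^*}^{\,w*}\subset\cU .
\end{equation}
In particular, subdiagonal algebras have the unique normal state extension property. The next lemma explains the name, and shows that our definition agrees with the one in \cite{BL06} (compare \cite[Lemma~4.1]{BL06}).

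\begin{lemma}\label{L:onestate}
Let $\varphi$ be a faithful normal state of $M$ with $\varphi\circ\Phi=\varphi$, and let $x\in M$. Then $x\in\cU$ if and only if $\rho(x)=\varphi(x)$ for every normal state $\rho$ that agrees with $\varphi$ on $A$.
\end{lemma}

\begin{proof}
Each such $\rho$ belongs to $\cR$. So, if $x\in\cU$, then $\rho(x)=\rho(\Phi(x))=\varphi(\Phi(x))=\varphi(x)$.

For the converse, let $\psi\in\cR$ and put $\rho_n:=\varphi+\psi/n$. Since $\varphi\le\rho_n$, Sakai's Radon--Nikodym theorem \cite[Theorem~7.3.6]{KR86} provides $d_n\in D$ with $0\le d_n\le1$ such that $\varphi(d)=\rho_n(d_ndd_n)$ for all $d\in D$. The functional $\psi_n:=\psi(d_n\,\cdot\,d_n)$ lies in $\cR$, and $\psi_n\le n\varphi$ on $D$. Therefore
\[
(\varphi-\psi_n/n)\circ\Phi+\psi_n/n
\]
is a normal state agreeing with $\varphi$ on $A$, and the hypothesis gives $\psi_n(x)=\psi_n(\Phi(x))$. Moreover
\[
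\varphi((1-d_n)^2)\le\rho_n(1-d_n^2)=\psi(1)/n .
\]
As $\varphi$ is faithful, $d_n\to1$ $\sigma$-strongly. Hence $\psi_n\to\psi$ pointwise, and $\psi(x)=\psi(\Phi(x))$.
\end{proof}

For comparison, here is what was previously known. It is due to Blecher and Labuschagne when $\varphi$ is a trace (in which case the modular group is trivial) and to Labuschagne in general. Our proofs do not use it.

\begin{theorem}[\protect{\cite{BL06}, \cite[Theorem~3.4]{La17}}]\label{T:known}
Let $\varphi$ be a faithful normal state of $M$ with $\varphi\circ\Phi=\varphi$, whose modular group leaves $A$ invariant. Then $A$ is subdiagonal if and only if it has the unique normal state extension property and $A+A^*$ is dense in $L^2(M,\varphi)$.
\end{theorem}

A simple example may help to fix ideas. Take $M:=L^\infty(\TT)$, $\Phi(x):=\widehat x(0)$ and $A:=\CC+z^2H^\infty$. The states in $\cR$ have densities $1+\Re(\alpha z)$, where $|\alpha|\le1$. Thus $\cU$ consists of the functions with $\widehat x(1)=\widehat x(-1)=0$, and $A$ is not subdiagonal. Nevertheless, Fej\'er's theorem shows that equality holds in \eqref{E:easy}. It will turn out that equality holds for all tracial subalgebras.

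\section{Cut-offs in $A$}\label{S:cutoff}

Both of our approximation theorems start from the following one-sided statement, which requires neither a trace nor the uniqueness of state extensions.

\begin{theorem}\label{T:majorant}
Let $u\in\cU$ be self-adjoint, with $\|u\|\le1$ and $\Phi(u)=0$, and let $0<\epsilon\le1$. Then there exists $b\in A$ such that
\[
\Re b\ge u,\qquad \Phi(b)=\epsilon,\qquad \Phi(bb^*)\le9,\qquad \Phi(b^*b)\le81 .
\]
\end{theorem}

We first establish two lemmas on cut-offs. The first is the operator form of \cite[Lemma~4.2]{EFKMR16}, with $\Phi(h)$ in the role of $h(0)$.

\begin{lemma}\label{L:near1}
If $h\in M$ and $\|h\|\le1$, then
\[
\Phi(|1-h|^2)\le2(1-\Re\Phi(h)).
\]
Consequently, if $\|h_n\|\le1$ and $\|\Phi(h_n)-1\|\to0$, then $xh_n\to x$ weak* for each $x\in M$.
\end{lemma}

\begin{proof}
The inequality holds because $|1-h|^2=1-2\Re h+h^*h\le2-2\Re h$. A weak* cluster point $h$ of $(h_n)$ satisfies $\|h\|\le1$ and $\Phi(h)=1$, so $h=1$ by the faithfulness of $\Phi$. Thus $h_n\to1$ weak*, and so $xh_n\to x$ weak*.
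\end{proof}

The second lemma takes the place of outer functions: it converts quadratic estimates into a norm estimate. The proof combines a duality argument of the kind familiar from Arveson's distance formula \cite{Ar75} with the projection method of Helson and Lowdenslager \cite{HL58}. The same projection is used to construct normal state extensions in \cite{BFZ18}.

\begin{lemma}\label{L:cutoff}
Let $y$ be an invertible element of $M$ such that
\begin{equation}\label{E:hyp}
\inf_{a\in A_0}\psi\bigl(|y(1+a)|^2\bigr)\le\psi(1)\qquad(\psi\in\cR).
\end{equation}
Then there exists $h\in1+A_0$ with $\|yh\|\le1$.
\end{lemma}

\begin{proof}
The subspace $yA_0$ is weak*-closed. Hence the distance from $y$ to $yA_0$ is attained, and it equals the supremum of $|\omega(y)|$ over the normal functionals $\omega$ of norm at most $1$ that vanish on $yA_0$. Fix such an $\omega$. We must show that $|\omega(y)|\le1$.

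By polar decomposition and the GNS construction, $\omega(x)=\langle\pi(x)\eta,\zeta\rangle$ for some unital normal representation $\pi$ of $M$ and some vectors $\eta,\zeta$ of norm at most $1$. Put $K:=[\pi(A_0)\eta]$, so that $\pi(y)K\perp\zeta$. Let $\delta$ be the projection of $\eta$ onto $K^\perp$, and define $\psi(x):=\langle\pi(x)\delta,\delta\rangle$.

Let $a\in A_0$. Since $\delta\in\eta+K$ and $A_0$ is an algebra, we have $\pi(a)\delta\in K$. It follows that $\psi(a)=0$, so $\psi\in\cR$. It also follows that $\pi(1+a)\delta\in\eta+K$, whence
\[
|\omega(y)|^2=|\langle\pi(y(1+a))\delta,\zeta\rangle|^2\le\psi\bigl(|y(1+a)|^2\bigr).
\]
Taking the infimum over $a$, we obtain $|\omega(y)|^2\le\psi(1)=\|\delta\|^2\le1$.
\end{proof}

We apply this to a weight close to $1$ and keep the first-order term. Perturbing the weight is a classical device, used with $e^{tu}$ in \cite{Ho62}.

\begin{proof}[Proof of Theorem~\ref{T:majorant}]
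Put $t:=\epsilon/2$ and $w:=1+tu$. Then $w\ge1/2$, and $\psi(w)=\psi(1)$ for all $\psi\in\cR$. Thus $y:=w^{1/2}$ satisfies \eqref{E:hyp}, and there exists $a\in A_0$ with $\|w^{1/2}(1-a)\|\le1$. We use this bound in the two forms
\[
(1-a)(1-a)^*\le w^{-1}
\quad\text{and}\quad
(1-a)^*w(1-a)\le1 .
\]
Since $w^{-1}=1-tu+t^2u^2w^{-1}\le1-tu+2t^2$, the first of them gives
\begin{equation}\label{E:firstorder}
2\Re a\ge tu-2t^2+aa^* .
\end{equation}
Applying $\Phi$, we get $\Phi(aa^*)\le2t^2$. Applying $\Phi$ to the second, and then using $|a/2-2tu|^2\ge0$, we get
\[
\tfrac12\Phi(a^*a)\le\Phi(a^*wa)\le t\,\Phi(ua+a^*u)\le\tfrac14\Phi(a^*a)+4t^2,
\]
so $\Phi(a^*a)\le16t^2$.

Now set $b:=\epsilon+2a/t$. Then $\Phi(b)=\epsilon$, and $\Re b\ge u$ by \eqref{E:firstorder}. Finally, $\Phi(bb^*)\le\epsilon^2+8\le9$ and $\Phi(b^*b)\le\epsilon^2+64\le81$.
\end{proof}

One immediate consequence is that normality can be dropped from the definition of $\cU$.

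\begin{corollary}\label{C:singular}
Let $\psi$ be a positive functional on $M$, not necessarily normal, that vanishes on $A_0$. Then $\psi(x)=\psi(\Phi(x))$ for all $x\in\cU$.
\end{corollary}

\begin{proof}
The space $\cU$ is spanned by $D$ and the elements $u$ considered in Theorem~\ref{T:majorant}. For these, $\psi(u)\le\psi(\Re b)=\epsilon\psi(1)$ for every $\epsilon\in(0,1]$. The same applies to $-u$, so $\psi(u)=0$.
\end{proof}

\section{Tracial approximation by $A+A^*$}\label{S:trace}

Throughout this section $\tau$ is a faithful normal tracial state with $\tau\circ\Phi=\tau$, and $\|x\|_p:=\tau(|x|^p)^{1/p}$. We shall determine the weak* closure of $A+A^*$.

\begin{theorem}\label{T:trace}
Let $A$ be a tracial subalgebra of $M$ and let $x\in M$. Then $x$ belongs to the weak* closure of $A+A^*$ if and only if $\rho(x)=\tau(x)$ for every normal state $\rho$ that agrees with $\tau$ on $A$.
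\end{theorem}

The plan is to approximate in $\|\cdot\|_1$ first, and then to multiply the approximants on both sides by cut-offs, chosen so that the products are bounded and remain in $A+A^*$. Two lemmas are needed, the first of which is standard.

\begin{lemma}\label{L:inverse}
If $x\in A$ and $\Re x\ge\delta$ for some number $\delta>0$, then $x$ is invertible in $A$ and $\|x^{-1}\|\le1/\delta$.
\end{lemma}

\begin{proof}
For small $\kappa>0$ we have $\|1-\kappa x\|^2\le1-2\kappa\delta+\kappa^2\|x\|^2<1$, so the Neumann series gives $x^{-1}\in A$. The bound follows from $\delta\|\eta\|^2\le\Re\langle x\eta,\eta\rangle\le\|x\eta\|\|\eta\|$.
\end{proof}

\begin{lemma}\label{L:L1}
Let $u$ and $\epsilon$ be as in Theorem~\ref{T:majorant}. Then there exist $b,c\in A$ such that
\[
\Re c\le u\le\Re b,\qquad \|b\|_2,\|c\|_2\le3,\qquad \|b+c^*-2u\|_1\le16\sqrt\epsilon .
\]
\end{lemma}

\begin{proof}
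Let $b$ and $-c$ be the elements obtained by applying Theorem~\ref{T:majorant} to $u$ and $-u$ respectively. Only the last inequality needs proof.

The element $g:=b-c$ satisfies $\Re g\ge0$, $\Phi(g)=2\epsilon$ and $\|1+g\|_2\le7$. By Lemma~\ref{L:inverse}, $h:=(1+g)^{-1}$ lies in the unit ball of $A$, and by multiplicativity $\Phi(h)=(1+2\epsilon)^{-1}$. Lemma~\ref{L:near1} therefore gives $\|1-h\|_2^2\le4\epsilon$. As $g=(1+g)(1-h)$, we obtain
\[
\|g\|_1\le\|1+g\|_2\|1-h\|_2\le14\sqrt\epsilon .
\]
Also $\|u-\Re c\|_1=\tau(u-\Re c)=\epsilon$. The result follows, since $b+c^*-2u=g-2(u-\Re c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:trace}]
By Lemma~\ref{L:onestate}, the assertion is that equality holds in \eqref{E:easy}. So it is enough to show that the weak* closure of $A+A^*$ contains each self-adjoint $u\in\cU$ with $\|u\|\le1$ and $\Phi(u)=0$. Recall that $\|\cdot\|_1$ is weak* lower semicontinuous on $M$, and that a norm-bounded net tending to zero in $\|\cdot\|_1$ tends to zero weak*.

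Fix $\lambda\in(0,1/2]$. Given $\epsilon\in(0,1]$, take $b,c$ as in Lemma~\ref{L:L1}, and define
\[
r:=(1+\lambda b)^{-1},\qquad s:=(1-\lambda c)^{-1}.
\]
Both $1+\lambda b$ and $1-\lambda c$ have real part at least $1/2$, so $r,s\in A$ and $\|r\|,\|s\|\le2$. From $1-r=\lambda br$ and $1-s=-\lambda cs$ we get $\|1-r\|_2,\|1-s\|_2\le6\lambda$. Hence $y_\epsilon:=s^*ur$ satisfies $\|y_\epsilon\|\le4$ and
\[
\|y_\epsilon-u\|_1\le\|s^*u(r-1)\|_2+\|(s^*-1)u\|_2\le18\lambda .
\]

Now apply the same cut-offs to $(b+c^*)/2$. Since $r^{-1}-(s^*)^{-1}=\lambda(b+c^*)$, we have
\[
x_\epsilon:=s^*\,\frac{b+c^*}{2}\,r=\frac{s^*-r}{2\lambda}.
\]
The right-hand side shows that $x_\epsilon\in A+A^*$ and that $\|x_\epsilon\|\le2/\lambda$, a bound independent of $\epsilon$. By Lemma~\ref{L:L1} we have $\|x_\epsilon-y_\epsilon\|_1\le32\sqrt\epsilon$. Therefore $x_\epsilon-y_\epsilon\to0$ weak* as $\epsilon\to0$.

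Let $u_\lambda$ be a weak* cluster point of $(y_\epsilon)$ as $\epsilon\to0$. It is also a cluster point of $(x_\epsilon)$, so it lies in the weak* closure of $A+A^*$. Furthermore $\|u_\lambda\|\le4$ and $\|u_\lambda-u\|_1\le18\lambda$. Thus $u_\lambda\to u$ weak* as $\lambda\to0$, and $u$ lies in that closure too.
\end{proof}

The implication (ii)$\Rightarrow$(i) below answers the question from \cite{BL06}. The implication (iii)$\Rightarrow$(i) is one of its reformulations in \cite{BL07a}.

\begin{corollary}\label{C:BL}
For a tracial subalgebra $A$ of $M$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $A$ is subdiagonal;
\item[\rm(ii)] $\tau$ is the only normal state of $M$ extending $\tau|_A$;
\item[\rm(iii)] $\tau$ is the only state of $M$ extending $\tau|_A$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{T:trace} shows that (i) and (ii) are equivalent. Lemma~\ref{L:onestate} and Corollary~\ref{C:singular} show that (ii) implies (iii), and the converse is trivial.
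\end{proof}

When the extension is not unique, the theorem measures exactly how far $A$ is from being subdiagonal.

\begin{corollary}\label{C:codim}
Let $A$ be a tracial subalgebra, and let $G$ be the convex set of normal states extending $\tau|_A$. The normal functionals that annihilate $A+A^*$ form the norm-closed linear span of $\{\rho-\tau:\rho\in G\}$. In particular, if $G$ has finite dimension $n$, then the weak* closure of $A+A^*$ has codimension $n$ in $M$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:trace}, these two closed subspaces of the predual have the same annihilator in $M$, so they coincide. As the functionals $\rho-\tau$ are hermitian, the complex dimension of their span is the real dimension of $G$.
\end{proof}

For commutative $M$ and $D=\CC$, descriptions of this type belong to the theory of abstract conjugate functions, for which see \cite{BK77}.

\section{Non-tracial approximation by $A+A^*$}\label{S:general}

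The preceding argument used the fact that multiplication on either side is bounded for $\|\cdot\|_1$, and this is lost when the trace is replaced by a state. We do not know whether equality holds in \eqref{E:easy} without any further hypothesis. It does hold when $\cU=M$, so that the Hoffman--Rossi criterion is valid for arbitrary $M$, $\Phi$ and $A$ as in \S\ref{S:background}.

\begin{theorem}\label{T:general}
The algebra $A$ is subdiagonal if and only if it has the unique normal state extension property.
\end{theorem}

Thus both the $L^2$-density and the modular invariance can be deleted from Theorem~\ref{T:known}, and $M$ need not have a faithful normal state.

For the proof we need some Hilbert-space notation. Suppose for the moment that there is a faithful normal state $\varphi$ with $\varphi\circ\Phi=\varphi$. Let $M$ act on the corresponding GNS space $H$, with cyclic and separating vector $\xi$, and put
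\[
H_+:=[A_0\xi],\qquad H_0:=[D\xi],\qquad H_-:=[A_0^*\xi].
\]
These subspaces are $D$-invariant, and they are mutually orthogonal because $\Phi$ is multiplicative on $A$. Note also that $H_+=[A_0H_0]$ and $H_-=[A_0^*H_0]$. Let $E$ and $P$ be the orthogonal projections onto $H_0$ and $H_+$. Then
\begin{equation}\label{E:jones}
ExE=\Phi(x)E\qquad(x\in M),
\end{equation}
and $d\mapsto dE$ is a $*$-isomorphism of $D$ onto the weakly closed algebra $DE$.

Let $N$ be the von Neumann algebra generated by $M$ and $E$. By \eqref{E:jones}, the span of $M\cup MEM$ is a weakly dense $*$-subalgebra of $N$, and compressing it by $E$ gives $DE$. Also $H_+=[A_0H_0]$ is invariant under the commutant $N'$. Hence
\begin{equation}\label{E:basic}
ENE=DE\quad\text{and}\quad P\in N.
\end{equation}

\begin{lemma}\label{L:L2}
If $\varphi$ is as above and $\cU=M$, then $H=H_-\oplus H_0\oplus H_+$.
\end{lemma}

\begin{proof}
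It suffices to show that the right-hand side contains $u\xi$ for each self-adjoint $u\in M$ with $\|u\|\le1$ and $\Phi(u)=0$. Take $b$ as in Theorem~\ref{T:majorant}, and put $p_\epsilon:=\Re b-u$. Then $p_\epsilon\ge0$, $\varphi(p_\epsilon)=\epsilon$ and $\|p_\epsilon\xi\|\le(9+3)/2+1=7$. For $y'\in M'$ we have
\[
|\langle p_\epsilon\xi,y'\xi\rangle|
=|\langle p_\epsilon^{1/2}\xi,y'p_\epsilon^{1/2}\xi\rangle|\le\epsilon\|y'\|.
\]
As $M'\xi$ is dense in $H$, it follows that $p_\epsilon\xi\to0$ weakly as $\epsilon\to0$. So $u\xi$ is the weak limit of the vectors $(\Re b)\xi$, each of which lies in $H_-\oplus H_0\oplus H_+$.
\end{proof}

The next lemma constructs the cut-offs. For $A=H^\infty$, the element $h$ is the outer function of modulus $w^{-1/2}$. Related factorizations were obtained in \cite{Ar67,JS98} for algebras already known to be subdiagonal, and the first step of the proof is the usual prediction-theoretic one. We then apply Lemma~\ref{L:cutoff} to both $A$ and $A^*$, and show that the two resulting contractions coincide.

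\begin{lemma}\label{L:factor}
Let $\varphi$ be as above and suppose that $\cU=M$. Given $w\in M$ with $w\ge1$, there exists $h\in A$ such that
\[
\|h\|\le1,\qquad \|w\|^{-1/2}\le\Phi(h)\le1,\qquad wh\in A^* .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the inverse of $PwP$ in $PNP$. By \eqref{E:basic}, there is a self-adjoint $d\in D$ with
\[
E(w-wQw)E=dE .
\]
For $\eta\in H_0$, set $L\eta:=\eta-Qw\eta$. Then $PwL\eta=0$ and $EwL\eta=d\eta$. In view of Lemma~\ref{L:L2}, we therefore have
\begin{equation}\label{E:L}
L\eta\in\eta+H_+,\qquad wL\eta\in d\eta+H_-,\qquad \|w^{1/2}L\eta\|^2=\langle d\eta,\eta\rangle ,
\end{equation}
the third relation being a consequence of the first two. Since $\|w^{1/2}L\eta\|\ge\|L\eta\|\ge\|\eta\|$, we have $d\ge1$. Since $Q\ge0$, we have $d\le\|w\|$. Define
\[
y:=w^{1/2}d^{-1/2},\qquad z:=w^{-1/2}d^{1/2},
\]
and note that $z^*y=1$.

We claim that $y$ satisfies \eqref{E:hyp}, and that $z$ satisfies \eqref{E:hyp} with $A_0^*$ in place of $A_0$. Replacing $\psi$ by $\psi+\epsilon\varphi$ and letting $\epsilon\to0$, we need only consider faithful $\psi\in\cR$. The GNS representations of $D$ associated with $\psi$ and $\varphi$ then both have cyclic and separating vectors, so they are unitarily equivalent \cite[Theorem~7.2.9]{KR86}. Thus there is $\theta\in H_0$ with $[D\theta]=H_0$ such that $\psi(x)=\langle x\theta,\theta\rangle$ for $x\in D$. This formula extends to all $x\in M$, by \eqref{E:jones} and the fact that $\psi=\psi\circ\Phi$. Moreover $[A_0\theta]=H_+$ and $[A_0^*\theta]=H_-$. Writing $\eta:=d^{-1/2}\theta$, we deduce that
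\[
\overline{y(1+A_0)\theta}=w^{1/2}(\eta+H_+),
\qquad
\overline{z(1+A_0^*)\theta}=w^{-1/2}(d\eta+H_-).
\]
By \eqref{E:L}, both sets contain the vector $w^{1/2}L\eta$, whose squared norm is $\langle d\eta,\eta\rangle=\|\theta\|^2=\psi(1)$. This proves the claim.

Lemma~\ref{L:cutoff}, applied to $A$ and to $A^*$, now yields $f\in1+A_0$ and $g\in1+A_0^*$ with $\|yf\|\le1$ and $\|zg\|\le1$. As $(zg)^*(yf)=g^*f\in1+A_0$, we get
\[
\Phi(|yf-zg|^2)\le2-2\Re\Phi(g^*f)=0,
\]
and so $yf=zg$. Put $h:=d^{-1/2}f\in A$. Then $h=w^{-1/2}yf$ has norm at most $1$, $\Phi(h)=d^{-1/2}$, and $wh=w^{1/2}zg=d^{1/2}g\in A^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
One implication is contained in \eqref{E:easy}. For the other, assume that $\cU=M$.

Suppose first that a state $\varphi$ as above exists. Let $u\in M$ be positive, and let $h_n$ be the element given by Lemma~\ref{L:factor} for $w_n:=1+u/n$. Then
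\[
uh_n=n(w_nh_n-h_n)\in A+A^* .
\]
Since $\|h_n\|\le1$ and $\|\Phi(h_n)-1\|\to0$, Lemma~\ref{L:near1} shows that $uh_n\to u$ weak*. Positive elements span $M$, so $A$ is subdiagonal.

In general, let $e\in D$ be the support projection of a normal state $\varphi_0$ of $D$. The algebras $eDe\subset eAe\subset eMe$, with the restriction of $\Phi$, satisfy the standing assumptions of \S\ref{S:background}, and $\varphi_0\circ\Phi$ is a faithful normal $\Phi$-invariant state on $eMe$. If $\psi$ is a positive normal functional on $eMe$ vanishing on $eA_0e$, then $\psi(e\,\cdot\,e)\in\cR$, so $\psi=\psi\circ\Phi$ on $eMe$. By the case already treated, $eMe$ lies in the weak* closure of $A+A^*$. These projections $e$ form an increasing net with supremum $1$, so $exe\to x$ weak* for every $x\in M$. Hence $A$ is subdiagonal.
\end{proof}

The faithfulness of $\Phi$ cannot be dropped. The state $x\mapsto x_{11}$ of the $2\times2$ matrices is multiplicative on the diagonal matrices and is determined by its values there, yet the diagonal matrices form a proper self-adjoint subalgebra.

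We close with two applications. The first is a form of Lumer's criterion for $C^*$-algebras. Its separation hypothesis is automatic for tracial states, and in particular in the commutative case.

\begin{corollary}
Let $B$ be a unital $C^*$-algebra and let $C$ be a subalgebra containing the unit. Let $\varphi$ be a state of $B$ that is multiplicative on $C$ and is the only state extending $\varphi|_C$. Let $(\pi,H,\xi)$ be its GNS representation, and suppose that $\xi$ is separating for $\pi(B)''$. Then $\pi(C+C^*)$ is weak*-dense in $\pi(B)''$.
\end{corollary}

\begin{proof}
Take $M:=\pi(B)''$, $D:=\CC$ and $\Phi(x):=\langle x\xi,\xi\rangle$, and let $A$ be the weak* closure of $\pi(C)$. Multiplication is separately weak*-continuous, so $A$ is an algebra on which $\Phi$ is multiplicative. If a normal state $\rho$ agrees with $\Phi$ on $A$, then $\rho\circ\pi=\varphi$, whence $\rho=\Phi$. Now apply Lemma~\ref{L:onestate} and Theorem~\ref{T:general}.
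\end{proof}

The algebra $A$ is called \emph{logmodular} if every positive invertible element of $M$ is a norm limit of elements $a^*a$ with $a,a^{-1}\in A$. For tracial subalgebras, the following result was proved in \cite{BL06} by means of the Fuglede--Kadison determinant, which is not available in general. The reduction to uniqueness follows Hoffman \cite{Ho62}.

\begin{corollary}
If $A$ is logmodular, then it is subdiagonal.
\end{corollary}

\begin{proof}
Let $\psi\in\cR$. Suppose that $w=a^*a$ with $a,a^{-1}\in A$, and put $d:=\Phi(a)$. Since $d^*(a-d)\in A_0$, we have $\psi(w)=\psi(d^*d)+\psi(|a-d|^2)\ge\psi(d^*d)$. Since $\Phi(a^{-1})=d^{-1}$, the Schwarz inequality for $\Phi$ gives $\Phi(w^{-1})\ge(d^*d)^{-1}$. Therefore
\[
\psi(w)\ge\psi\bigl(\Phi(w^{-1})^{-1}\bigr),
\]
and by continuity this holds for all positive invertible $w\in M$. Taking $w=1+tu$, with $u$ self-adjoint and $t$ real and small, we obtain $t\psi(u)\ge t\psi(\Phi(u))+O(t^2)$. As $t$ may have either sign, $\psi(u)=\psi(\Phi(u))$. Thus $\cU=M$, and Theorem~\ref{T:general} applies.
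\end{proof}

\end{document}
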